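\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{On the non-units of a local near-ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the non-units of a local near-ring need not form an ideal. This settles a problem that goes back to the introduction of local near-rings by C.~J.~Maxson in 1968.

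In fact, we construct a countable zero-symmetric local near-ring whose additive group is nonabelian simple.

As a consequence, we find continuum many countable simple local near-rings which are not near-fields and coincide with their $J_2$-radical.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a near-ring with identity. Thus $R$ satisfies the axioms of a ring, except that addition need not be commutative and only one distributive law is required. We say that $R$ is local if the set $L$ of its non-units is an additive subgroup. When $R$ is a ring, this forces $L$ to be an ideal and $R/L$ to be a division ring, and much of the theory of local rings rests on this fact.

Local near-rings were introduced by C.~J.~Maxson~\cite{Max68}. They have since become a source of triply factorised groups, through the work of P.~Hubert~\cite{Hub05} and Ya.~P.~Sysak~\cite{Sys08}, and of skew braces, because the multiplication of $1+L$ gives a second group operation on $L$; see~\cite{SV18,AGIN26}.

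However, a basic question has remained open: is $L$ always an ideal? In other words, does every local near-ring have a residue near-field? Maxson obtained a positive answer under the additional hypothesis that the radical $J_2(R)$ is different from $R$, and the same hypothesis appears in the extension of his theory to loop near-rings by D.~Franeti\v{c}~\cite{Fra17}. The answer is also positive when $R$ is finite; see~\cite{AHS04,Hub05}. The general problem, which is discussed in~\cite{Hub05}, amounts to asking whether every simple local near-ring is a near-field. As far as we know, neither a proof nor a counterexample has been given.

In this paper we show that the answer is negative. We construct a countable zero-symmetric local near-ring with $L\ne 0$ whose additive group is simple. In particular, $L$ is not even a normal subgroup.

The closest earlier construction is due to W.-F.~Ke and J.~H.~Meyer~\cite{KM24}, who used HNN extensions and infinite simple groups to obtain simple near-rings with identity that are not equiprime. Our construction is also related to the free construction of sharply $2$-transitive groups by E.~Rips, Y.~Segev, and K.~Tent~\cite{RST17}. The difficulty specific to our problem is to obtain locality. One cannot simply make every nonzero element invertible, since by a theorem of B.~H.~Neumann~\cite{Neu40} the additive group of a near-field is abelian. Elements that cannot be inverted do appear during the construction, and one has to prevent any sum of them from being a unit. We proceed as follows:
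\begin{enumerate}
	\item Encode the multiplication as a monoid of endomorphisms of the additive group, and enlarge the two together by free constructions.
	\item Let the additive group and the units act on a totally ordered set with a base point, in such a way that $-1$ reverses the order.
	\item Make an element invertible precisely when it moves the base point.
\end{enumerate}
The non-units then form a stabiliser, and so a subgroup. The last rule can always be followed because an order-reversing map has at most one fixed point.

Section~\ref{sec: preliminaries} collects what we need on near-rings and groups acting on trees, and contains a gluing result for actions on ordered sets. Section~\ref{sec: construction} is devoted to the construction. In section~\ref{sec: consequences}, we draw the consequences for ideals and radicals.

\section{Preliminaries}\label{sec: preliminaries}

\subsection{Local near-rings}

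In this paper, a \emph{near-ring} is a triple $(R,+,\cdot)$, where $(R,+)$ is a group, $(R,\cdot)$ is a monoid with identity $1\neq 0$, and $x(y+z)=xy+xz$ for all $x,y,z\in R$. It is \emph{zero-symmetric} if $0x=0$ for all $x\in R$, it is \emph{local} if its non-units form a subgroup $L$ of $(R,+)$, and it is a \emph{near-field} if $0$ is the only non-unit. Our general reference is~\cite{Pil83}, where the mirror convention is used.

An \emph{$R$-subgroup} is a subgroup $K$ of $(R,+)$ with $KR\subseteq K$. A \emph{right ideal} is a normal subgroup $I$ of $(R,+)$ such that $(x+i)y-xy\in I$ for all $x,y\in R$ and $i\in I$; it is an \emph{ideal} if also $RI\subseteq I$. For $R$ zero-symmetric, the radical $J_2(R)$ is the intersection of the right ideals that are maximal among the proper $R$-subgroups, and equals $R$ if there are none.

We use the following standard description of a multiplication.

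\begin{lemma}\label{lemma: near-ring}
	Let $N$ be a group, let $e\in N$, and let $M$ be a monoid of injective endomorphisms of $N$ such that $a\mapsto a(e)$ is a bijection from $M$ to the set of nontrivial elements of $N$. Then $N$ is the additive group of a zero-symmetric near-ring with identity $e$ and without zero divisors, in which $a(e)\cdot y=a(y)$. Its units are the elements $u(e)$, for $u$ a unit of $M$.
\end{lemma}

\begin{proof}
	Adjoin the trivial endomorphism to $M$. For each $x\in N$, the resulting monoid contains a unique $\gamma_x$ with $\gamma_x(e)=x$. Set $x\cdot y=\gamma_x(y)$. Uniqueness gives $\gamma_{x\cdot y}=\gamma_x\gamma_y$, and all the assertions follow.
\end{proof}

\begin{notation}
	During the construction, all groups are written multiplicatively, including those that will form the additive group of the near-ring.
\end{notation}

\subsection{Groups acting on trees}

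We use Bass--Serre theory as in~\cite{Ser80}. An element acting on a tree is \emph{elliptic} if it fixes a vertex; otherwise it is \emph{hyperbolic}, and translates along its \emph{axis}. (None of our actions inverts an edge.) If a group $U$ acts by automorphisms on a graph of groups and preserves a maximal subtree, then it acts on the fundamental group $\Gamma$, and $\Gamma\rtimes U$ acts on the Bass--Serre tree, compatibly with the projection to the graph.

A subgroup $A$ of a group $\Gamma$ is \emph{malnormal} if $A\cap gAg^{-1}=1$ for all $g\in\Gamma\setminus A$. This is a transitive relation. A \emph{malnormal embedding} is an injective homomorphism with malnormal image.

\begin{lemma}\label{lemma: trees}
	The following facts hold:
	\begin{enumerate}
		\item If $C$ is malnormal in $Q$, then $P$ is malnormal in $P*_CQ$.
		\item Let $\Gamma$ be a tree product, and write $\Gamma_S$ for the subgroup generated by the vertex groups of a subtree $S$. If two subtrees $S$ and $S'$ meet, then $\Gamma_S\cap\Gamma_{S'}=\Gamma_{S\cap S'}$. Otherwise, $\Gamma_S\cap\Gamma_{S'}$ lies in every edge group of the path joining them.
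		\item Let $\Gamma$ be the fundamental group of a graph of groups, let $N$ be a vertex group, and let $A\le N$ contain all the edge groups at that vertex. Let $\Gamma_A$ be the fundamental group obtained on replacing $N$ with $A$. Then $\Gamma=N*_A\Gamma_A$. In particular, $\Gamma_A\cap N=A$, and if $A$ is malnormal in $N$, then $\Gamma_A$ is malnormal in $\Gamma$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	For (1), an element fixing two vertices of type $P$ in the Bass--Serre tree fixes two edges at a vertex of type $Q$, so it is trivial. For (2), in the first case $\Gamma_{S\cup S'}$ is the amalgam of $\Gamma_S$ and $\Gamma_{S'}$ over $\Gamma_{S\cap S'}$; in the second, each edge of the path splits $\Gamma$ as an amalgam with $\Gamma_S$ and $\Gamma_{S'}$ in different factors. For (3), compare the presentations and apply (1).
\end{proof}

Denote by $\cC$ the class of countable groups in which the centraliser of every nontrivial element is malnormal and isomorphic to $\Z$ or $\Q$. We call these centralisers \emph{lines}, and we say that they are \emph{cyclic} or \emph{rational} accordingly. For example, $\Q$ and the countable free groups belong to $\cC$. A group in $\cC$ is torsion-free, each nontrivial element lies in a unique line, and roots are unique when they exist. A malnormal subgroup contains every line that it meets nontrivially, so a malnormal embedding between groups in $\cC$ maps lines onto lines.

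The groups in $\cC$ are CSA groups in the sense of~\cite{MR96}. The next lemma is a variant of known results on such groups~\cite{GKM95,MR96}; we include the short proof.

\begin{lemma}\label{lemma: lines}
	Let $\Gamma$ be the fundamental group of a countable graph of groups with vertex groups in $\cC$.
	\begin{enumerate}
		\item If the axis of a hyperbolic element has trivial pointwise stabiliser, then the centraliser of the element is infinite cyclic and malnormal.
		\item Suppose that the graph is bipartite, with black and white vertices, and that the edge groups at each white vertex are pairwise nonconjugate lines of the vertex group. Then $\Gamma\in\cC$, the black vertex groups are malnormal, the lines of the hyperbolic elements are cyclic, and every other line is a line of a vertex stabiliser.
	\end{enumerate}
\end{lemma}

\begin{proof}
	(1) The group $\Gamma$ is torsion-free, and the stabiliser of the axis embeds in the infinite dihedral group, so this stabiliser is infinite cyclic. All its nontrivial elements have the same axis, so it is malnormal and equals the centraliser.

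	(2) In the Bass--Serre tree, the stabilisers of distinct edges at a white vertex are distinct lines, so they meet trivially. Hence (1) applies to every hyperbolic element. Moreover, a nontrivial element fixes at most one black vertex, so the black vertex groups, and therefore their lines, are malnormal. It remains to consider an element whose only fixed vertex is a white vertex $v$. Its line $\ell$ in $\Gamma_v$ is not an edge stabiliser, so every nontrivial element of $\ell$ fixes only $v$. Thus $\ell\cap g\ell g^{-1}\ne1$ implies $g\in\Gamma_v$, and then $g\in\ell$.
\end{proof}

\subsection{Groups acting on ordered sets}

All orders are total. Recall that left-orderable groups are torsion-free and closed under extensions. They include the free groups, the torsion-free abelian groups, and the groups with a faithful order-preserving action on an ordered set; see~\cite{CR16}.

A \emph{signed group} is a group $G$ with a homomorphism $s\colon G\to\{\pm1\}$. We write $G^+$ for the kernel, and call the other elements \emph{negative}. Subgroups inherit the sign. An \emph{ordered $G$-set} is an ordered set with an action of $G$ in which $G^+$ preserves the order and the negative elements reverse it. Embeddings and isomorphisms of ordered $G$-sets are equivariant and order-preserving.

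\begin{remark}\label{remark: orbits}
	A negative element has at most one fixed point. Suppose now that $H^+$ is isomorphic to $\Z$ or $\Q$, let $1\ne x\in H^+$, and let $p$ be a point of an ordered $H$-set. Every $h\in H^+$ has a positive power in $\langle x\rangle$, so the order relation between $p$ and $xp$ determines that between $p$ and $hp$. In particular, either $H^+$ fixes $p$, or the orbit $H^+p$ is a copy of $H^+$ with one of its two group orders. In the second case, a negative element $r$ fixing $p$ is an involution. It inverts $H^+$, as otherwise it would centralise $H^+$ and fix the whole orbit.
\end{remark}

A \emph{cut} of an ordered set is a partition into a lower and an upper part, either of which may be empty. The cuts of an ordered $G$-set form an ordered $G$-set. The device of enlarging an ordered set so that given automorphisms become conjugate is familiar from the theory of lattice-ordered groups~\cite{Pie72}. We need a version that allows negative elements.

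\begin{lemma}\label{lemma: saturation}
	Let $G$ be a signed group with $G^+$ left-orderable. Then every ordered $G$-set $\Omega$ embeds in an ordered $G$-set $\Omega^*$ with the following properties:
	\begin{enumerate}
		\item The group $G^+$ acts faithfully, and every negative element has a fixed point.
		\item Let $H\le G$, with $H^+$ isomorphic to $\Z$ or $\Q$. Let $Y\subseteq\Omega^*$ be a finite union of $H$-orbits that contains the fixed points of the negative elements of $H$. If $Y\cup Hy$ is any ordered $H$-set extending $Y$, then it embeds in $\Omega^*$ by a map that is the identity on $Y$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	Let $X$ consist of a copy of $G^+$ with a left order, followed by a copy with the opposite order. If $G=G^+$, let $\Lambda=\{0\}\cup X$, with $0<X$. Otherwise, choose a negative $r$ and let
	\begin{equation*}
		\Lambda=\{0\}\cup(G\times_{G^+}X)=rX\cup\{0\}\cup X,
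	\end{equation*}
	where $rX<0<X$ and the order of $rX$ is opposite to that of $X$. In both cases, $\Lambda$ is an ordered $G$-set with fixed point $0$, and every nontrivial element of $G^+$ moves some point of $\Lambda$ up and some point down.

	Set $\Omega^0=\Omega$, and obtain $\Omega^{n+1}$ from $\Omega^n$ by inserting a copy $\{c\}\times\Lambda$ of $\Lambda$ at each cut $c$, with $g(c,\lambda)=(gc,g\lambda)$. Let $\Omega^*$ be the union.

	The group $G^+$ acts faithfully on the copy of $\Lambda$ inserted above $\Omega$. If a negative $r$ fixes no point of $\Omega$, then it fixes the cut $c$ with lower part $\{p\mid p<rp\}$, and so it fixes $(c,0)$. This proves (1).

	For (2), we may assume that $y\notin Y$, so that $y$ determines a cut $c_0$ of $Y$. A negative element of $H$ has a fixed point in $Y$, so it cannot fix $c_0$. By Remark~\ref{remark: orbits}, the stabiliser $H_0$ of $c_0$ is $1$ or $H^+$. Choose $n$ with $Y\subseteq\Omega^n$, and let $c$ be the lowest cut of $\Omega^n$ that induces $c_0$; it is fixed by $H_0$. Take $1\neq x\in H^+$, and choose $\lambda\in\Lambda$ such that $\lambda$ and $x\lambda$ are in the same order relation as $y$ and $xy$. Put $y^*=(c,\lambda)$.

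	For all $h\in H$, the points $hy$ and $hy^*$ determine the same cut $hc_0$ of $Y$. Moreover, $y$ and $hy$ are in the same order relation as $y^*$ and $hy^*$: for $h\notin H_0$ the relation is decided by the distinct cuts $c_0$ and $hc_0$, and for $h\in H_0$ we apply Remark~\ref{remark: orbits}. Hence $hy\mapsto hy^*$ gives the embedding.
\end{proof}

Left-orderability of amalgams and of graphs of groups was studied by V.~V.~Bludov and A.~M.~W.~Glass~\cite{BG09} and by I.~M.~Chiswell~\cite{Chi11}. In the following result we also keep track of signs and base points.

\begin{proposition}\label{proposition: gluing}
	Let the signed group $\Gamma$ be the fundamental group of a countable graph of countable groups, with stable letters in $\Gamma^+$. Suppose the following:
	\begin{itemize}
		\item For each vertex $v$, the group $\Gamma_v^+$ is left-orderable, and a countable ordered $\Gamma_v$-set $\Omega_v$ is given.
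		\item For each edge, with group $H$ and ends $v$ and $w$, the group $H^+$ is isomorphic to $\Z$ or $\Q$. Moreover, points $p\in\Omega_v$ and $p'\in\Omega_w$ are given such that $H=H^+H_p$ and $hp\mapsto hp'$ is a well-defined isomorphism of ordered $H$-sets $Hp\to Hp'$.
	\end{itemize}
	Then $\Gamma^+$ is left-orderable, and there exists a countable ordered $\Gamma$-set in which each $\Omega_v$ embeds as an ordered $\Gamma_v$-set, in such a way that $p=tp'$ for every edge. Here $t$ is the stable letter conjugating the copy of $H$ in $\Gamma_w$ to that in $\Gamma_v$, and $t=1$ on the maximal subtree.
\end{proposition}

\begin{proof}
	Fix an edge. Let $K\subseteq\Omega_v^*$ consist of $Hp$ and of the fixed points of the negative elements of $H$, and define $K'\subseteq\Omega_w^*$ similarly. We claim that $K$ has at most two orbits, and that $Hp\to Hp'$ extends to an isomorphism $K\to K'$.

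	If $H=H^+$ or $H$ fixes $p$, then $K=Hp$ and $K'=Hp'$. Otherwise, by Remark~\ref{remark: orbits}, we have $H=H^+\rtimes\langle r\rangle$, where $r$ fixes $p$ and inverts $H^+$. If $H^+\cong\Q$, then all the negative elements are conjugate to $r$, so again $K=Hp$ and $K'=Hp'$. If $H^+=\langle x\rangle$ with $xp>p$, then $xr$ exchanges $p$ and $xp$, so its fixed point lies strictly between them. Thus both $K$ and $K'$ are isomorphic to $\frac12\Z$, with base point $0$, where $x$ acts as translation by $1$ and $r$ as change of sign. The claim follows.

	Let $\cP$ be the set of isomorphisms between finite unions of $H$-orbits in $\Omega_v^*$ and $\Omega_w^*$ that extend $K\to K'$. By Lemma~\ref{lemma: saturation}, each member of $\cP$ extends to a member whose domain, or range, contains any prescribed point.

	For each vertex $v$, choose a countable $\Gamma_v$-invariant set $Z_v\subseteq\Omega_v^*$ on which $\Gamma_v^+$ is faithful, containing $\Omega_v$ and the sets $K$, $K'$ belonging to $v$. There are only countably many members of the sets $\cP$ with domain and range inside the sets $Z_v$, and countably many points to which they may be extended. So we can enlarge the sets $Z_v$, keeping them countable and invariant, to contain one extension of each kind. Repeat this countably many times and take unions. A back-and-forth argument now gives, for each edge, an isomorphism of ordered $H$-sets $Z_w\to Z_v$ that sends $p'$ to $p$.

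	Use these isomorphisms along the maximal subtree to identify all the sets $Z_v$, and let the stable letters act by the remaining ones. The defining relations of $\Gamma$ hold, so we obtain the required ordered $\Gamma$-set. The kernel of the action of $\Gamma^+$ is normal in $\Gamma$ and meets each vertex group trivially. It therefore acts freely on the Bass--Serre tree, and is free. Hence $\Gamma^+$ is left-orderable.
\end{proof}

\section{The construction}\label{sec: construction}

The goal of this section is the following theorem. The parameter $J$ serves only to distinguish the examples from each other.

\begin{theorem}\label{theorem: main}
	Let $J$ be a set of positive integers. Then there exists a countable zero-symmetric near-ring $R$ without zero divisors with the following properties:
	\begin{enumerate}
		\item The non-units form a subgroup $L$ of $(R,+)$, and $LR\subseteq L$.
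		\item For all nonzero $y,z\in R$, the element $y$ is a sum of two additive conjugates of $z$. The group $(R,+)$ is nonabelian simple.
		\item There exists a nonzero $k\in L$ such that $J=\{n\ge1\mid -n+k+n\in L\}$, where $n$ stands for the sum of $n$ copies of the identity.
	\end{enumerate}
\end{theorem}

\begin{remark}
	By (1), the elements without a right inverse are precisely those of $L$, and they form an $R$-subgroup. So $R$ is local also according to the original definition of~\cite{Max68}.
\end{remark}

We obtain the data of Lemma~\ref{lemma: near-ring} as a union of approximations. Consider a group $N\in\cC$, a nontrivial $e\in N$, a countable subgroup $U$ of $\Aut(N)$, and a countable, possibly empty, set $B$ of malnormal embeddings $N\to N$ with $UBU=B$. The monoid generated by $U$ and $B$ is
\begin{equation*}
	M=\bigcup_{n\ge0}B^n,\quad\text{where }B^0=U.
\end{equation*}
It consists of malnormal embeddings, so it is left cancellative and acts on the set of lines of $N$. A line is \emph{primitive} if it lies in no subgroup $b(N)$ with $b\in B$, or equivalently, if it meets all of them trivially. We say that $(N,U,B,e)$ is a \emph{system} if the following conditions hold:
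\begin{enumerate}
	\item[(S1)] If $b,b'\in B$ and $b(N)\cap b'(N)\ne1$, then $b'\in bU$.
	\item[(S2)] For each nontrivial $x\in N$, there are only finitely many $n$ such that $x\in a(N)$ for some $a\in B^n$.
	\item[(S3)] The line $E$ of $e$ is rational and primitive, and restriction is an isomorphism from its stabiliser $U_E$ to $\Aut(E)\cong\Q^{\times}$.
	\item[(S4)] Each of the following has finite stabiliser in $U$: a coset $bU$ with $b\in B$; a line outside the orbit $U(E)$; a conjugacy class of cyclic lines.
\end{enumerate}
To check (S4), we repeatedly use that a finite nonempty set has finite stabiliser as soon as its elements do.

\begin{lemma}\label{lemma: system}
	Let $(N,U,B,e)$ be a system.
	\begin{enumerate}
		\item The sets $B^n$ are disjoint. Hence the length, defined by $|a|=n$ for $a\in B^n$, is additive, and $U$ is the group of units of $M$.
		\item Let the lines $\ell_i$ represent the $U$-orbits of primitive lines, and let $U_i$ be their stabilisers. Then $aU_i\mapsto a(\ell_i)$ is a bijection from $\bigsqcup_iM/U_i$ to the set of lines of $N$.
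		\item The map $M\to N$, $a\mapsto a(e)$, is injective.
		\item If $b,b'\in B$ and $bM\cap b'M\neq\emptyset$, then $b'\in bU$. For all $a\in M\setminus U$, the stabiliser of $aU$ in $U$ is finite.
	\end{enumerate}
\end{lemma}

\begin{proof}
	By (S2), every line has the form $a(\ell)$ with $\ell$ primitive. Suppose that $a(\ell)=a'(\ell')$, with $\ell,\ell'$ primitive, $a\in B^n$, and $a'\in B^{n'}$. We claim that $n=n'$ and $a'\in aU$. If one of $n,n'$ is zero, then the line is primitive, so both are zero. Otherwise, by (S1), we can write $a$ and $a'$ with the same first factor in $B$, cancel it, and use induction. The claim gives (2), and applied to $E$ it gives (1).

	If $a(e)=a'(e)$, then $a'=au$ with $u\in U_E$ and $u(e)=e$, so $u=1$ by (S3). Finally, the first part of (4) follows from (S1). It shows that for $a\in bM$, the stabiliser of $aU$ fixes $bU$.
\end{proof}

An \emph{ordered system} is a system together with a sign on $G=N\rtimes U$ that is trivial on $N$, a countable ordered $G$-set $\Omega$, and a point $o\in\Omega$, such that:
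\begin{enumerate}
	\item[(S5)] The group $G^+$ is left-orderable, $U$ and all the subgroups $b(N)$ with $b\in B$ fix $o$, and $eo>o$.
\end{enumerate}
Note that a finite subgroup of $U$ then meets $U^+$ trivially, so it has order at most $2$.

An \emph{extension} of an ordered system is an ordered system, whose data we denote with primes, with the following properties. We have $N\le N'$; the monoid $M$ is embedded in $M'$, compatibly with the actions on $N$, with $U\subseteq U'$ and $B\subseteq B'$; the sign of $G'$ extends that of $G$; the set $\Omega$ is an ordered $G$-subset of $\Omega'$; and $e$ and $o$ are unchanged.

\begin{example}\label{example: start}
	Let $E$ be a copy of $\Q$, with $e$ corresponding to $1$, and let $U=\Aut(E)=\Q^{\times}$, with the usual sign. Let $N$ be the free product of $E$ and of infinite cyclic groups $\langle k_w\rangle$, for $w\in U$. Extend the action of $U$ by $u(k_w)=k_{uw}$, and take $B=\emptyset$.

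	By Lemmas~\ref{lemma: trees}(1) and~\ref{lemma: lines}(1), we have $N\in\cC$, and (S1)--(S3) are clear. The reduced words of a line other than $E$ involve a finite nonempty set of letters $k_w$. The same holds for the cyclically reduced words of a conjugacy class of cyclic lines. This gives (S4).

	The projection $N\to E$ has free kernel, so $G^+$ is left-orderable. Moreover, $G=(E\rtimes U)*\langle k_1\rangle$. Let $E\rtimes U$ act on $\Omega=\Q$ by affine maps, and put $o=0$. Given a set $J$ of positive integers, let $k_1$ fix the integers $n$ with $n\le 0$ or $n\in J$, send every other integer $n$ to $n+\frac12$, and be affine between consecutive integers. We obtain an ordered system.
\end{example}

In the next three propositions, we fix an ordered system and extend it in three different ways. The first adjoins roots. On the group $N$, this is the classical construction of~\cite{Bau60,MR96}.

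\begin{proposition}\label{proposition: roots}
	There exists an extension in which every nontrivial element of $N$ lies in a rational line.
\end{proposition}

\begin{proof}
	\textbf{The group.} Let the lines $C_i$ represent the conjugacy classes of cyclic lines of $N$, and embed each $C_i$ in a copy $\widehat{C}_i$ of $\Q$. Let $N'$ be the tree product over the star with centre $N$, edge groups $C_i$, and leaves $\widehat C_i$. By Lemma~\ref{lemma: lines}(2), with white centre, we have $N'\in\cC$. Every cyclic line $C$ of $N$ lies in a rational line $\widehat C$ of $N'$, and the rational lines of $N$ remain lines.

	Let $\cT$ be the Bass--Serre tree, and let $v_0$ be its base vertex, with stabiliser $N$. The edges at $v_0$ correspond bijectively, via their stabilisers, to the cyclic lines $C$ of $N$, and the other end of such an edge can be identified with $\widehat C$. A different choice of the $C_i$ just gives another fundamental domain in $\cT$.

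	\textbf{The monoid.} By uniqueness of roots, each $a\in M$ extends uniquely to an endomorphism of $N'$. So $M$ acts on $N'$, and we keep $U$ and $B$.

	Let $a\in M$. As $a(N)$ is malnormal in $N$, the cyclic lines $a(C_i)$ are pairwise nonconjugate. Complete them to a set of representatives by lines $D_j$, and let $N''$ be the subgroup generated by $N$ and the groups $\widehat{a(C_i)}$. By Lemma~\ref{lemma: trees}(3), the map $a$ is injective on $N'$, and its image is malnormal in
	\begin{equation*}
		N''=N*_{a(N)}a(N').
	\end{equation*}
	Now $N'$ is a tree product over a star with centre $N''$ and edge groups $D_j$. So for $g\in N'\setminus N''$, each element of $N''\cap gN''g^{-1}$ is conjugate in $N''$ into some $D_j$. A nontrivial element of $D_j$ is not conjugate in $N$ into $a(N)$, so in the amalgam $N''$ it is not conjugate into $a(N')$. Hence $a(N')$ is malnormal in $N'$.

	\textbf{The axioms.} For $1\ne x\in N$, let $\lambda(x)$ be the line of $x$ in $N$. For $x\in N'\setminus N$, let $\lambda(x)$ be the stabiliser of the first edge of the path from $v_0$ to $xv_0$. As $a\in M$ sends reduced words for the representatives $C_i$ to reduced words for the representatives $a(C_i),D_j$, we have $\lambda(a(x))=a(\lambda(x))$. Thus $x\in a(N')$ implies $\lambda(x)\le a(N)$, and (S1)--(S3) are inherited from $N$.

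	The group $G'=N'\rtimes U$ acts on $\cT$, and $U$ fixes $v_0$. The edges at $v_0$ have finite stabilisers in $U$, hence so do all the vertices other than $v_0$. A rational line of $N'$ fixes exactly one vertex, as the edge groups are cyclic. So it is a line of $N$ or has finite stabiliser. A cyclic line of $N'$ is generated by a hyperbolic element, and its conjugacy class determines the finite nonempty set of edges of the star covered by the axis. These edges are conjugacy classes of cyclic lines of $N$, so (S4) follows.

	\textbf{The order.} The quotient of $\cT$ by $G'$ is again a star. So $G'$ is a tree product with centre $G$, whose edge groups are the normalisers $H$ in $G$ of certain cyclic lines $C$, with corresponding leaves $\widehat H=\widehat CH$. By (S4), the image of $H$ in $U$ is finite, so $H^+=C$ and $\widehat H^+=\widehat C$.

	By Lemma~\ref{lemma: saturation}, we may enlarge $\Omega$, keeping it countable, so that every negative element of $G$ has a fixed point. For each edge we can then choose $p\in\Omega$ with $H=CH_p$. If $C$ fixes $p$, let $\widehat H$ act on a single point. Otherwise, by Remark~\ref{remark: orbits}, we have $\widehat H=\widehat C\rtimes H_p$, where $H_p$ is trivial or is generated by an involution inverting $\widehat C$. In this case let $\widehat H$ act on $\widehat H/H_p\cong\widehat C$, with the group order that extends the order of $Hp\cong C$, and take the trivial coset as $p'$.

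	Proposition~\ref{proposition: gluing} shows that $(G')^+$ is left-orderable and provides $\Omega'$. For $b\in B$, the group $b(N')$ is generated by roots of elements of $b(N)$, so it fixes $o$.
\end{proof}

The second extension will make the additive group simple.

\begin{proposition}\label{proposition: conjugates}
	Let $y,z\in N$ be nontrivial. Then there exists an extension in which $y$ is a product of two conjugates of $z$.
\end{proposition}

\begin{proof}
	\textbf{The group.} For $X\subseteq M$, define
	\begin{equation*}
		N_X=\langle N,\ c_w,d_w\ (w\in X)\mid w(y)=c_ww(z)c_w^{-1}\,d_ww(z)d_w^{-1}\ (w\in X)\rangle,
	\end{equation*}
	and put $N'=N_M$. The group $N_X$ is the fundamental group of a graph of groups with one black vertex $N$ and, for each $w\in X$, a white vertex whose group $P_w$ is free on $\alpha_w,\beta_w$. This vertex is joined to the black one by three edges, which impose
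	\begin{equation*}
		\alpha_w\beta_w=w(y),\quad \alpha_w=c_ww(z)c_w^{-1},\quad\beta_w=d_ww(z)d_w^{-1}.
	\end{equation*}
	The elements $\alpha_w\beta_w,\alpha_w,\beta_w$ generate pairwise nonconjugate lines of $P_w$. So $N_X\in\cC$ by Lemma~\ref{lemma: lines}(2). The same lemma, with black vertex $N_X$ and the remaining $P_w$, shows that $N_X$ is malnormal in $N'$. In particular, $N$ is malnormal in $N'$.

	\textbf{The monoid.} Let $M$ act on $N'$ by $a(c_w)=c_{aw}$ and $a(d_w)=d_{aw}$, and keep $U$ and $B$. As $M$ is left cancellative, Lemma~\ref{lemma: trees}(3) shows that $a\in M$ is a malnormal embedding of $N'$ in $N_{aM}$, hence in $N'$, and that $a(N')\cap N=a(N)$.

	\textbf{The axioms.} The group $N'$ is the free product of the groups $N_{\{w\}}$ amalgamated over $N$. For $x\in N'\setminus N$, let $\sigma(x)\subseteq M$ be the finite nonempty set of indices that occur in a reduced word for $x$. It depends only on $xN$, and $\sigma(a(x))=a\sigma(x)$. So an element $x$ of $a(N')$ either lies in $a(N)$, or lies outside $N$ and satisfies $\sigma(x)\subseteq aM$. Together with Lemma~\ref{lemma: system}, this gives (S1)--(S3).

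	By Lemma~\ref{lemma: system}(4), the group $U_w=\{u\in U\mid uw=w\}$ is finite for all $w\in M$. A line that is not conjugate into $N$ is cyclic, and has a unique fixed vertex or an axis in the Bass--Serre tree. The image of this vertex or axis in the graph contains a finite nonempty set of white vertices, which depends only on the conjugacy class of the line. So this class has finite stabiliser. By malnormality, every other conjugacy class of cyclic lines contains a unique class of cyclic lines of $N$. Finally, the stabiliser of a line contained in $xNx^{-1}$, with $x\notin N$, fixes $xN$ and so $\sigma(x)$. This proves (S4).

	\textbf{The order.} Choose representatives $w$ of the orbits of $U$ on $M$ under left multiplication, including $w=1$. Comparing presentations, we see that $G'=N'\rtimes U$ is the fundamental group of a graph of groups of the same shape as before. Its vertex groups are $G$ and the groups $P_w\times U_w$, its edge groups are isomorphic to $\Z\times U_w$, and its stable letters are $c_w$ and $d_w$. Note that $U_w^+=1$.

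	Adjoin to $\Omega$ a least and a greatest element, and let each $P_w\times U_w$ act on a single point. For the three edges with $w=1$, take as $p$ the greatest element of $\Omega$, which is fixed by $N$. For the other edges take $p=o$, which is fixed by $w(N)$ and $U_w$. Proposition~\ref{proposition: gluing} shows that $(G')^+$ is left-orderable, and provides $\Omega'$ such that $c_w$ and $d_w$ fix $o$ for all the representatives $w\ne1$. Conjugating by $U$, we get the same for all $w\in M\setminus U$. Hence $b(N')$ fixes $o$ for all $b\in B$.
\end{proof}

The third extension adjoins a new endomorphism. The action on $\Omega$ decides whether it is invertible.

\begin{proposition}\label{proposition: endomorphism}
	Let $\ell$ be a primitive rational line outside $U(E)$. Then there exists an extension in which $\ell=m(E)$ for some $m\in M'$.
\end{proposition}

\begin{proof}
	Choose $1\ne x\in\ell$ with $xo\ge o$, and let $\theta\colon E\to\ell$ be the isomorphism with $\theta(e)=x$. Let $F$ be the stabiliser of $\ell$ in $U$, so that $|F|\le2$. By (S3), there is a unique homomorphism $F\to U_E$, $f\mapsto\bar f$, such that $f\theta=\theta\bar f$ on $E$. Write $\bar F$ for its image. We distinguish two cases:
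	\begin{itemize}
		\item Case I: $xo>o$.
		\item Case II: $xo=o$, so that $\ell$ fixes $o$.
	\end{itemize}
	In Case I, a nontrivial $f\in F$ is negative and fixes $o$, so it inverts $\ell$ by Remark~\ref{remark: orbits}. Then $\bar f$ is an involution, hence negative. Thus in Case I the map $F\to\bar F$ is an isomorphism that preserves signs.

	\textbf{The monoid.} Obtain $M'$ from $M$ by adjoining a generator $m$, invertible in Case I, subject to
	\begin{equation*}
		fm=m\bar f\quad\text{for all }f\in F.
	\end{equation*}
	Extensions of monoids of these two kinds appear in~\cite{How63,PO04}. As $M$ is left cancellative, $F$ and $\bar F$ act freely on $M$ by right multiplication. Choose sets of representatives $X_1$ for $M/F$ and $X_{-1}$ for $M/\bar F$, both containing $1$. Then every $w\in M'$ is uniquely of the form
	\begin{equation}\label{equation: normal form}
		w=va,\quad v=r_1m^{\varepsilon_1}\cdots r_nm^{\varepsilon_n},\quad a\in M,\quad r_i\in X_{\varepsilon_i},\quad n\ge 0.
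	\end{equation}
	Here, in Case I, $\varepsilon_i=\pm1$, and $r_i\ne1$ whenever $\varepsilon_{i-1}=-\varepsilon_i$; in Case II, all $\varepsilon_i$ equal $1$.

	The proof is the usual one for HNN extensions. Let $M$ act on the right on the formal expressions~\eqref{equation: normal form}, through the last factor. To apply $m$, write $a=rf$ with $r\in X_1$ and $f\in F$, pass to $vrm\bar f$, and delete $m^{-1}1m$ if it occurs. In Case I, define the action of $m^{-1}$ symmetrically. These maps satisfy the defining relations, and applying an element of $M'$ to the expression $1$ recovers its normal form.

	In Case I, put $U'=\langle U,m\rangle$, which is an HNN extension of $U$, and $B'=U'BU'$. In Case II, put $U'=U$ and $B'=B\cup UmU$. The length extends additively to $M'$, with $|m|=0$ in Case I and $|m|=1$ in Case II, and $(B')^n$ is the set of elements of length $n$.

	\textbf{The tree.} Write $[w]=v$ for the prefix in~\eqref{equation: normal form}. Let $T$ be the graph whose vertices are the prefixes and whose edges are the cosets $wF$, with $w\in M'$, where $wF$ joins $[w]$ to $[wm]$. By the normal form, there is exactly one edge between each nonempty prefix and the prefix obtained by deleting its last syllable $r_nm^{\varepsilon_n}$, and there are no others. So $T$ is a tree with root $1$, on which $M'$ acts by left multiplication.

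	The vertices of length $0$ span a $U'$-invariant subtree $T_0$, and $U'$ is transitive on them. The stabiliser of the root is $U$. In Case I the edges of $T_0$ are the cosets $uF$ with $u\in U'$, and in Case II the tree $T_0$ is just the root.

	\textbf{The group.} Let $N'$ be generated by symbols $w\otimes g$, for $w\in M'$ and $g\in N$, subject to
	\begin{align*}
		(w\otimes g)(w\otimes h)&=w\otimes gh,\\
		wa\otimes g&=w\otimes a(g)\quad\text{for }a\in M,\\
		wm\otimes g&=w\otimes\theta(g)\quad\text{for }g\in E.
	\end{align*}
	As $f\theta=\theta\bar f$, the last family of relations depends only on $wF$. Hence $N'$ is the tree product over $T$ of the copies $N_v=v\otimes N$ of $N$. The group of the edge $wF$ is $w\otimes\ell=wm\otimes E$, a rational line in both adjacent vertex groups. We identify $N$ with $N_1$, and write $N_S$ for the group of a subtree $S$. The monoid $M'$ acts on $N'$ by $w(w'\otimes g)=ww'\otimes g$. This extends the action of $M$ on $N$, and $m(E)=\ell$.

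	Adding one vertex at a time and using Lemma~\ref{lemma: trees}(1), we see that every $N_S$ is malnormal in $N'$. In particular, so are the lines of the vertex groups. Let $\cT$ be the Bass--Serre tree. The axis of a hyperbolic element projects to a periodic path in the tree $T$, which must backtrack. So the axis contains two consecutive edges in the same orbit of the stabiliser of their common vertex, and their stabilisers meet trivially by malnormality. By Lemma~\ref{lemma: lines}(1), we conclude that $N'\in\cC$.

	Call a line of $N'$ a \emph{vertex line} if it lies in some $N_v$. Choose the representatives $\ell_i$ of Lemma~\ref{lemma: system}(2) so as to include $\ell$ and $E$. The disjoint union of the sets of lines of the groups $N_v$ is then $\bigsqcup_iM'/U_i$. By Lemma~\ref{lemma: trees}(2), all coincidences in $N'$ among these lines come from chains of edges. The edge $wF$ identifies the member $wF$ of the component of $\ell$ with the member $wmU_E$ of the component of $E$. Each member of the component of $\ell$ thus takes part in exactly one identification, and we obtain a bijection
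	\begin{equation}\label{equation: vertex lines}
		\bigsqcup_{\ell_i\ne\ell}M'/U_i\to\{\text{vertex lines}\},\quad wU_i\mapsto w(\ell_i).
	\end{equation}
	As in Lemma~\ref{lemma: system}(3), it follows that $w\mapsto w(e)$ is injective. So we may regard $M'$ as a monoid of endomorphisms of $N'$.

	\textbf{The embeddings.} The edges at the root are the edges $aF$, with group $a(\ell)$, and in Case I also the edges $am^{-1}F$, with group $a(E)$, where $a\in M$. Let $b\in B$. By left cancellation, $b$ maps these edges bijectively to those with $a\in bM$. When a nonempty prefix is multiplied by $b$ and brought to normal form, only units pass through the letters $m^{\pm1}$, and no cancellation occurs. So $b$ maps the branch of $T$ beyond each of these edges isomorphically onto the branch beyond its image, together with its vertex groups. By Lemma~\ref{lemma: trees}(3), the map $b$ is a malnormal embedding of $N'$ in $N_{bT}$, hence in $N'$, and we have
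	\begin{equation}\label{equation: intersection}
		b(N')\cap N=b(N),\quad bT\cap T_0=\{1\}.
	\end{equation}
	In Case II, $m$ maps the whole tree of groups isomorphically onto the branch $mT$ beyond the edge $F$, so it is a malnormal embedding with image $N_{mT}$. Thus $B'$ consists of malnormal embeddings.

	We also note that, for $w\in M'$ and $h\in N'$,
	\begin{equation}\label{equation: preimage}
		\text{if $w(h)$ lies in a vertex group $N_v$, then $h$ lies in a vertex group.}
	\end{equation}
	It is enough to check this for the generators $w$ of $M'$. By Lemma~\ref{lemma: trees}(2) we may take $v\in wT$, and then we apply the descriptions just given.

	\textbf{The axiom (S1).} Let $b,b'\in B$ and $u\in U'$, and suppose that $b(N')$ meets $ub'(N')$ nontrivially. We claim that $u\in U$ and $ub'\in bU$.

	If $u\notin U$, then by~\eqref{equation: intersection} the subtrees $bT$ and $ub'T$ are disjoint, and the path joining them starts with an edge of $T_0$ at the root. The group of this edge is a primitive line of $N$, so it meets $b(N')$ trivially, contradicting Lemma~\ref{lemma: trees}(2). If $u\in U$ and $ub'\notin bU$, then $bT\cap ub'T=\{1\}$ by Lemma~\ref{lemma: system}(4). So the intersection lies in $N$, and hence in $b(N)\cap ub'(N)=1$. This proves the claim.

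	In Case II, we must also consider $um(N')=N_{umT}$, for $u\in U$. The branch $umT$ is disjoint from $bT$. It is also disjoint from $u'mT$, unless $uF=u'F$, in which case $u'm\in umU$. The corresponding intersections lie in $u(\ell)\cap b(N)=1$ and $u(\ell)\cap u'(\ell)=1$, respectively.

	This proves (S1). It also shows that the stabiliser of $bU'$ in $U'$ is that of $bU$ in $U$, and that in Case II the stabiliser of $mU$ is $F$. So the first part of (S4) holds. As in Lemma~\ref{lemma: system}(4), the stabiliser of $wU'$ is then finite whenever $|w|>0$. For $w\in U'$, the stabiliser of $wF$ is $wFw^{-1}$. Hence every edge of $T$ has finite stabiliser in $U'$. So does every vertex outside $T_0$, as its stabiliser fixes the edge towards $T_0$.

	\textbf{The axioms (S2)--(S4).} Let $1\ne g=w(h)$, with $w\in M'$ and $h\in N'$. Suppose first that $g$ lies in no vertex group. By Lemma~\ref{lemma: trees}(2), there is a smallest subtree $S(g)$ with $g\in N_{S(g)}$. It is finite and has an edge, and by malnormality it depends only on the line of $g$. As $S(g)\subseteq wT$, each of its edges $w'F$ satisfies $|w'|\ge|w|$, which bounds $|w|$.

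	If instead $g$ lies in a vertex group, then by~\eqref{equation: preimage} the line of $h$ is some $w'(\ell_i)$ with $\ell_i\ne\ell$, and by~\eqref{equation: vertex lines} the length $|ww'|$ is determined by $g$. This proves (S2). For $g=e$ we get $|w|=0$, so $E$ is primitive. Its stabiliser in $U'$ is $U_E$ by~\eqref{equation: vertex lines}, so (S3) holds.

	The stabiliser of a vertex line $w(\ell_i)$ outside $U'(E)$ is that of $wU_i$. It is finite if $|w|>0$, and otherwise it is conjugate to the finite group $U_i$. The stabiliser of a line that is not a vertex line permutes the edges of the corresponding $S(g)$, so it is finite.

	Consider finally a conjugacy class of cyclic lines. If their generators are hyperbolic, then their axes project to the same finite nonempty set of edges of $T$, and the stabiliser is finite. Otherwise each of these lines fixes a unique vertex of $\cT$, because the edge stabilisers are rational lines. So the class determines a vertex $v$ of $T$. If $v\notin T_0$, we are done. If $v\in T_0$, we may assume that $v=1$. The stabiliser then lies in $U$, and by malnormality of $N$ it fixes a conjugacy class of cyclic lines of $N$. This proves (S4).

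	\textbf{The order.} In Case I, extend the sign to $U'$ by $s(m)=1$. In both cases, the finite subgroups of $U'$ are conjugate into $U$, so they meet $(U')^+$ trivially.

	The group $G'=N'\rtimes U'$ acts on $\cT$ with quotient $U'\backslash T$. As every vertex outside $T_0$ has a unique edge towards $T_0$, this quotient is a tree, with one loop added at the root in Case I. Lift that tree to a subtree $Y$ of $T$ containing $1$. Then $G'$ is the fundamental group of a graph of groups with the following data:
	\begin{itemize}
		\item The group of the root is $G$. The group of any other $v\in Y$ is $N_v\rtimes U'_v$, with $U'_v$ finite, and the kernel of its sign is $N_v\cong N$.
		\item Each edge group is the semidirect product of a rational line, which is the kernel of its sign, and a finite subgroup of $U'$.
		\item In Case I, the loop has stable letter $m$, which conjugates $E\rtimes\bar F$ to $\ell\rtimes F$.
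	\end{itemize}
	Let $G$ act on $\Omega$, choosing the point $o$ for every edge at the root, and let the other vertex groups act on single points. The line of an edge of $Y$ at the root either lies in some $b(N)$ with $b\in B$, or we are in Case II and it belongs to $U(\ell)$. So the whole edge group fixes $o$. For the loop, $F$ and $\bar F$ fix $o$, and $go\mapsto\theta(g)o$ is an equivariant order isomorphism $Eo\to\ell o$, because $eo>o$ and $xo>o$.

	Proposition~\ref{proposition: gluing} shows that $(G')^+$ is left-orderable, and provides $\Omega'$ in which $o$ is fixed by $U'$ and by $N_v$ for all $1\ne v\in Y$. Conjugating by $U'$, we find that $N_v$ fixes $o$ for all $v\notin T_0$. For $b\in B$, the group $b(N')$ is generated by $b(N)$ and by some of these groups $N_v$. In Case II, $m(N')$ is also generated by some of them. Hence (S5) holds.
\end{proof}

\begin{example}
	We illustrate why Case II cannot be avoided. In Example~\ref{example: start}, write $f=-1\in U$ and $k=k_1$. Then $f$ inverts $f(k)^{-1}k$, so after Proposition~\ref{proposition: roots} it inverts the unique square root $j$ of this element. It follows that $f$ fixes the nontrivial element $kj^{-1}$. This element can never become a unit, because left multiplication by $-1$ and by $1$ agree on it. In accordance with this, $kj^{-1}$ commutes with $f$, so it fixes $o$, the only fixed point of $f$.
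\end{example}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{theorem: main}]
	We first observe that for every ordered system and every nontrivial $y\in N$, there is an extension in which $y\in M'(e)$. By Proposition~\ref{proposition: roots}, we may assume that the line of $y$ is rational. By Lemma~\ref{lemma: system}, it equals $a(\ell)$, with $a\in M$ and $\ell$ primitive and rational. Either $\ell\in U(E)$ or Proposition~\ref{proposition: endomorphism} applies, so in some extension $y\in am(E)$ with $m\in M'$. By (S3), we have $y=amu(e)$ for some $u\in U_E$.

	Start from the ordered system of Example~\ref{example: start} attached to $J$. All the groups involved are countable. So, by the observation, Proposition~\ref{proposition: conjugates}, and a diagonal enumeration, there is a chain of extensions $(N_n,U_n,B_n,e)$, with monoids $M_n$ and ordered sets $\Omega_n$, with the following property: for all nontrivial $y,z\in N_n$, there is $n'\ge n$ such that $y\in M_{n'}(e)$ and $y$ is a product of two conjugates of $z$ in $N_{n'}$.

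	Let $N$, $U$, $M$, and $\Omega$ be the unions. The monoid $M$ acts on $N$ by injective endomorphisms. By Lemma~\ref{lemma: system} and the choice of the chain, its group of units is $U$, and $a\mapsto a(e)$ is a bijection from $M$ to $N\setminus\{1\}$. Lemma~\ref{lemma: near-ring} yields a countable zero-symmetric near-ring $R$ without zero divisors, whose additive group is $N$.

	Let $L$ be the stabiliser of $o$ in $N$. If $u\in U$, then
	\begin{equation*}
		u(e)o=ueu^{-1}o=u(eo)\ne o,
	\end{equation*}
	so $u(e)\notin L$. If $a\in M\setminus U$, then $a(N_n)$ fixes $o$ for all large $n$ by (S5), so $a(N)\le L$. Hence the subgroup $L$ is precisely the set of non-units of $R$, and $LR\subseteq L$. This proves (1).

	Assertion (2) holds by the choice of the chain and because $N_0$ is nonabelian. Finally, $k=k_1$ is a nontrivial element of $L$. For $n\ge1$, the element $e^{-n}ke^n$ fixes $o$ if and only if $k$ fixes the point $n\in\Omega_0=\Q$, that is, if and only if $n\in J$. This proves (3).
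\end{proof}

\section{The subgroup of non-units}\label{sec: consequences}

We return to additive notation, and answer the question of the introduction.

\begin{corollary}\label{corollary: not ideal}
	Let $R$ be a local near-ring as in Theorem~\ref{theorem: main}. The following facts hold:
	\begin{itemize}
		\item The subgroup $L$ is not normal in $(R,+)$, so it is not an ideal.
		\item The only right ideals of $R$ are $0$ and $R$. In particular, $R$ is simple, but it is not a near-field.
		\item We have $J_2(R)=R$.
	\end{itemize}
\end{corollary}

\begin{proof}
	The group $(R,+)$ is simple and $0\ne L\ne R$, which gives the first two facts. The only proper right ideal is $0$, and it is strictly contained in the proper $R$-subgroup $L$. Hence $J_2(R)=R$.
\end{proof}

In particular, the hypothesis $J_2(R)\ne R$ used in~\cite{Max68,Fra17} is not a consequence of locality.

\begin{remark}
	The additive group of such an example is necessarily far from abelian. Indeed, let $R$ be any local near-ring in which $L$ is not normal. Then the commutator subgroup of $(R,+)$ is not contained in $L$, so it contains a unit $u$. As it is invariant under left multiplications, it contains $x=(xu^{-1})u$ for all $x\in R$. Thus $(R,+)$ is perfect.
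\end{remark}

In a local ring, $1+L$ is a normal subgroup of the group of units $R^\times$. In our examples, this fails as strongly as possible.

\begin{corollary}
	Let $R$ be a local near-ring as in Theorem~\ref{theorem: main}. Then $1+L$ is a nontrivial subgroup of $R^\times$ that contains no nontrivial normal subgroup of $R^\times$.
\end{corollary}

\begin{proof}
	Left multiplication by a unit preserves $L$, so $R^\times$ acts on the cosets $x+L$. It is transitive on the cosets other than $L$, and the stabiliser of the coset $1+L$ is the set $1+L$. Let $u$ lie in a normal subgroup of $R^\times$ contained in $1+L$. Then $u$ fixes every coset, so for all $x,y\in R$,
	\begin{equation*}
		ux+y+L=ux+uy+L=x+y+L.
	\end{equation*}
	The simple group $(R,+)$ acts faithfully on the cosets of $L$, so $ux=x$ for all $x\in R$. Hence $u=1$.
\end{proof}

Lastly, we count the examples.

\begin{theorem}
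	Up to isomorphism, there are exactly $2^{\aleph_0}$ countable zero-symmetric simple local near-rings that are not near-fields.
\end{theorem}

\begin{proof}
	There are at most $2^{\aleph_0}$ isomorphism classes of countable near-rings. For a countable local near-ring $R$, the sets
	\begin{equation*}
		\{n\ge1\mid -n+x+n\in L\},\quad x\in R,
	\end{equation*}
	form a countable family, which depends only on the isomorphism class of $R$. By Theorem~\ref{theorem: main} and Corollary~\ref{corollary: not ideal}, every set of positive integers belongs to the family of some near-ring as in the statement. So there are at least $2^{\aleph_0}$ classes.
\end{proof}

\begin{thebibliography}{AGIN26}

\bibitem[AGIN26]{AGIN26}
R.~Aragona, N.~Gavioli, M.~Iannaccone, and G.~Nozzi, \emph{Near-rings and skew braces}, arXiv:2608.04874 (2026).

\bibitem[AHS04]{AHS04}
B.~Amberg, P.~Hubert, and Ya.~P.~Sysak, \emph{Local nearrings with dihedral multiplicative group}, J. Algebra \textbf{273} (2004), 700--717.

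\bibitem[Bau60]{Bau60}
G.~Baumslag, \emph{Some aspects of groups with unique roots}, Acta Math. \textbf{104} (1960), 217--303.

\bibitem[BG09]{BG09}
V.~V.~Bludov and A.~M.~W.~Glass, \emph{Word problems, embeddings, and free products of right-ordered groups with amalgamated subgroup}, Proc. Lond. Math. Soc. (3) \textbf{99} (2009), 585--608.

\bibitem[Chi11]{Chi11}
I.~M.~Chiswell, \emph{Right orderability and graphs of groups}, J. Group Theory \textbf{14} (2011), 589--601.

\bibitem[CR16]{CR16}
A.~Clay and D.~Rolfsen, \emph{Ordered groups and topology}, Graduate Studies in Mathematics, vol.~176, American Mathematical Society, 2016.

\bibitem[Fra17]{Fra17}
D.~Franeti\v{c}, \emph{Local loop near-rings}, Rend. Semin. Mat. Univ. Padova \textbf{138} (2017), 223--237.

\bibitem[GKM95]{GKM95}
D.~Gildenhuys, O.~Kharlampovich, and A.~Myasnikov, \emph{CSA-groups and separated free constructions}, Bull. Austral. Math. Soc. \textbf{52} (1995), 63--84.

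\bibitem[How63]{How63}
J.~M.~Howie, \emph{Embedding theorems for semigroups}, Quart. J. Math. Oxford (2) \textbf{14} (1963), 254--258.

\bibitem[Hub05]{Hub05}
P.~Hubert, \emph{Nearrings and a construction of triply factorized groups}, Ph.D. thesis, Johannes Gutenberg-Universit\"at Mainz, 2005.

\bibitem[KM24]{KM24}
W.-F.~Ke and J.~H.~Meyer, \emph{Are zero-symmetric simple nearrings with identity equiprime?}, Czechoslovak Math. J. \textbf{74} (2024), 1289--1298.

\bibitem[Max68]{Max68}
C.~J.~Maxson, \emph{On local near-rings}, Math. Z. \textbf{106} (1968), 197--205.

\bibitem[MR96]{MR96}
A.~G.~Myasnikov and V.~N.~Remeslennikov, \emph{Exponential groups 2: extensions of centralizers and tensor completion of CSA-groups}, Internat. J. Algebra Comput. \textbf{6} (1996), 687--711.

\bibitem[Neu40]{Neu40}
B.~H.~Neumann, \emph{On the commutativity of addition}, J. London Math. Soc. \textbf{15} (1940), 203--208.

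\bibitem[Pie72]{Pie72}
K.~R.~Pierce, \emph{Amalgamations of lattice ordered groups}, Trans. Amer. Math. Soc. \textbf{172} (1972), 249--260.

\bibitem[Pil83]{Pil83}
G.~Pilz, \emph{Near-rings}, revised ed., North-Holland Mathematics Studies, vol.~23, North-Holland, 1983.

\bibitem[PO04]{PO04}
S.~J.~Pride and F.~Otto, \emph{For rewriting systems the topological finiteness conditions FDT and FHT are not equivalent}, J. London Math. Soc. (2) \textbf{69} (2004), 363--382.

\bibitem[RST17]{RST17}
E.~Rips, Y.~Segev, and K.~Tent, \emph{A sharply 2-transitive group without a non-trivial abelian normal subgroup}, J. Eur. Math. Soc. \textbf{19} (2017), 2895--2910.

\bibitem[Ser80]{Ser80}
J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem[SV18]{SV18}
A.~Smoktunowicz and L.~Vendramin, \emph{On skew braces (with an appendix by N.~Byott and L.~Vendramin)}, J. Comb. Algebra \textbf{2} (2018), 47--86.

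\bibitem[Sys08]{Sys08}
Ya.~P.~Sysak, \emph{Products of groups and local nearrings}, Note Mat. \textbf{28} (2008), suppl.~2.

\end{thebibliography}

\end{document}
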